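\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\Ex}[1]{\left\langle #1\right\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Non-thermal Dark Matter without Kinetic Equilibrium:\\ Relic Density, Gravitino Decay, and the Loss of the Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter from the late decay of a modulus or gravitino is usually taken to annihilate down to an attractor that is almost independent of the amount injected. We derive the relic density from the momentum-dependent Boltzmann equation, keeping the exponential decay law and making no ansatz for the distribution. Without self-scattering, we obtain an asymptotically exact formula for any positive continuous cross-section, including drag by the plasma, and explicit two-sided bounds for a contact interaction. We then show that contact self-scattering of any nonzero strength removes the attractor for highly boosted, decoupled particles. The relic density grows at least as a power of the injected abundance, with an explicit exponent that tends to $1/4$ for strong scattering. We apply the results to gravitino decay in the $U(1)_{B-L}$ model with mirage mediation, where $Z'$ exchange is too weak to cool the sneutrino.
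\end{abstract}

\maketitle

\section{Introduction}

The measured dark matter density, $\Omega h^2=0.12$~\cite{Planck}, fixes the yield $Y_X=n_X/s$ of a particle of mass $m_X$ through
\beq
m_XY_X=0.436\ {\rm eV}\;.
\eeq
A thermal relic reaches this value for an annihilation cross-section near $3\times10^{-26}\,{\rm cm^3s^{-1}}$. Cosmic ray and microwave background observations test the same cross-section, so their interpretation depends on how the relic was made.

The late decay of a heavy particle changes the relation~\cite{Moroi,Giudice}. Dutta, Leblond and Sinha~\cite{DLS} used this to accommodate a large cross-section and to address the moduli-induced gravitino problem~\cite{Endo}. Their relic abundance is
\beq\label{old}
Y_X=\min\Big(Y_0,\frac{\sigma_d}{\sigma_0}\Big),\quad
\sigma_d=\sqrt{\frac{45}{8\pi^2g_*}}\,\frac1{M_pT_d}\;,
\eeq
where $Y_0$ is the injected yield, $T_d$ is the decay temperature and $\sigma_0$ is $\sigma v$ at rest. The second entry is the attractor. It raises the required cross-section by $T_f/T_d$, where $T_f$ is the thermal freeze-out temperature.

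Later work went beyond sudden decay~\cite{HKT,Cheung,Arcadi,Kane,Drees,Hoskinson}. The tail of the decay delays freeze-out and multiplies the attractor by the square root of a logarithm (see in particular~\cite{Hoskinson}). These relic calculations use a thermally averaged cross-section. However, $X$ is born with a large boost $u=p_0/m_X$, about $20$ to $80$ in~\cite{DLS}, and a gauge singlet need not be cooled by a plasma at a few MeV.

The closest earlier work is that of Kim, Hong and Shin~\cite{KHS}. They followed the typical momentum of particles injected at reheating and identified a regime in which annihilation continues while the particles redshift. The idea of integrating the cross-section along the cooling trajectory is theirs, as is the resulting increase of the attractor by a factor of order $u$. Hryczuk and Laletin~\cite{HL} showed numerically that the shape of the distribution, and self-scattering, can matter when decays add energetic particles to a thermal relic.

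In this paper we treat the distribution analytically. We first find the asymptotic abundance for a general cross-section and drag force, and then give bounds that hold at finite abundance and for cascade decays. The largest change occurs for decoupled particles with a contact interaction. Let $A=Y_0\sigma_0/(u\sigma_d)$. For $u\ge A\to\infty$ we will show that
\beq\label{summary}
\frac{Y_X}{\sigma_d/\sigma_0}\;
\begin{cases}
=[1+o(1)]\,\dfrac{2u}{\pi}\sqrt{\dfrac{\ln A}{3}}\,, & \eta=0,\\[10pt]
\ge u\,A^{\theta(\eta)-o(1)}\,, & \eta>0,
\end{cases}
\eeq
where $\eta$ is the ratio of elastic self-scattering to annihilation and $\theta(\eta)>0$ is given in Eq.~(\ref{theta}). The earlier formulas depend on a large $Y_0$ at most logarithmically. The second line shows that they can underestimate the abundance by a power of $Y_0$, however weak the self-scattering.

In \S II we derive these results and apply them to the gravitino. In \S III we examine the $B-L$ sneutrino of~\cite{DLS}. Section IV discusses their scope.

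\section{Cosmological Enhancement without Kinetic Equilibrium}

Consider a non-relativistic parent of width $\Gamma$, and measure the time $t$ in units of $1/\Gamma$. We take $g_*$ constant and count the decay products as radiation in the Friedmann equation. Yields are normalized to the final entropy, and the scale factor is normalized so that $a^2/t\to1$. At late times $T=T_d/a$, with
\beq
T_d=\Big(\frac{45}{2\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma M_p}\;.
\eeq
The quantity $(da^2/dt)^2\propto\rho a^4$ grows at a rate proportional to $e^{-t}da/dt$, and $da/dt$ decreases. Hence, whether or not the parent dominates,
\beq\label{bg}
\sqrt{1-e^{-t}}\le da^2/dt\le1\;.
\eeq

We assume $T_d\ll T_f$, neglect any earlier population of $X$, and assume that annihilation products are promptly absorbed by the plasma. Scattering on the plasma is described by a drag force, so that each momentum decreases according to a first-order equation. Self-scattering is added in \S II\,D.

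Let $K(p,p')$ be $\sigma v$ averaged over the angle between the momenta, where $v$ is the M\o ller velocity. It is normalized so that a constant $K$ gives the loss term $-Kn_X^2$. A constant amplitude into light particles gives the \emph{contact kernel}
\beq\label{contact}
K(p,p')=\sigma_0\,\frac{m_X^2}{EE'}\;.
\eeq

We label a particle by its birth time and birth momentum, $i=(\tau,p_0)$. The labels have the distribution $d\mu=e^{-\tau}d\tau\,d\nu(p_0)$, where $\nu$ is the decay spectrum. Put $K_{ij}=K(p_i(t),p_j(t))$ if both particles have been born, and $K_{ij}=0$ otherwise. In terms of the survival probability $e^{-D_i}$, the Boltzmann equation is
\beq\label{kin}
\frac{dD_i}{d\lambda}=\frac{Y_0}{\sigma_d}\int K_{ij}e^{-D_j}d\mu_j\;,\qquad
d\lambda=\frac{dt}{2a^3}\;.
\eeq
It is convenient to count the unborn particles together with the survivors, whose yield is $Y(t)$:
\beq
Z=Y_0\int e^{-D_i}d\mu_i=Y+Y_0e^{-t}\;.
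\eeq
This quantity decreases from $Y_0$ to $Y_X$, and Eq.~(\ref{kin}) gives the exact identity
\beq\label{Z}
\frac{d}{d\lambda}\frac{\sigma_d}{Z}=\Ex{K_{ij}}\;.
\eeq
Each label is averaged here with the normalized weight $Y_0e^{-D}d\mu/Z$.

\subsection{General Cross-Section and Drag}

Take a two-body decay with momentum $p_0$. Let $K$ be any continuous function on $[0,p_0]^2$ with $0<K_{\min}\le K\le K_{\max}$, and define
\beq
L=\ln\frac{Y_0K_{\max}}{\sigma_d}\;,\qquad z=\frac a{\sqrt L}\;.
\eeq
Momenta obey $z\,dp/dz=-[1+f(p,z)]\,p$. The function $f\ge0$ is the drag rate in units of $H$, assumed locally Lipschitz. Let $p(z)$ be the solution with $p(1)=p_0$. We will show that, as $L\to\infty$ with $K$, $p_0$ and $f$ fixed,
\begin{align}
Y_X&=[1+o(1)]\,\frac{\sigma_d\sqrt L}{\bar\sigma}\;,\label{law}\\
\bar\sigma&=\int_1^\infty K\big(p(z),p(z)\big)\frac{dz}{z^2}\;.\nonumber
\end{align}

Measure yields in units of $\sigma_d/K_{\max}$, so that $Y_0=e^L$, and put $t_\pm=L\pm10\ln L$. On $[t_--2,t_-]$ we have $dY/dt\ge L^{10}-Y^2$. Therefore $Y\ge L^5/2$ on $[t_--1,t_-]$. Since $a^2\le L$ there, every particle born before $t_--1$ acquires
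\beq
D_i\ge\frac{K_{\min}}{4K_{\max}}\,L^{7/2}\;.
\eeq
The remaining yield of these particles is less than $L^{-10}$ for large $L$. Those born after $t_+$ also contribute at most $L^{-10}$.

Next, $Z(t_-)\ge L^{10}$, so Eq.~(\ref{Z}) gives $1/Z\le L^{-10}+\int_{t_-}^td\lambda$. With Eq.~(\ref{bg}), this shows that $\sqrt L/Z(t_+)\to0$ and that $Z\ge\sqrt L/2$ at all times.

After $t_+$, all but a vanishing fraction of the survivors were therefore born at $z=1+o(1)$. Their momenta converge to $p(z)$ at each $z>1$, so $\Ex{K_{ij}}\to K(p(z),p(z))$. Finally $\sqrt L\,d\lambda=[1+o(1)]\,dz/z^2$. Integrating Eq.~(\ref{Z}) and using dominated convergence proves Eq.~(\ref{law}).

Strong drag gives $\bar\sigma\to K(0,0)$, which is the attractor with its known logarithm. In general, Eq.~(\ref{law}) shows that the trajectory integral of~\cite{KHS} must start at $T_d/\sqrt L$. Without drag,
\beq\label{flat}
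\bar\sigma=\frac1{p_0}\int_0^{p_0}K(p,p)\,dp\;,
\eeq
and for the contact kernel this is $\sigma_0\arctan(u)/u$.

\subsection{Arbitrary Decay Spectra}

In applications $L$ is of order ten, so bounds that involve no limit are useful. Allow any spectrum $\nu$ and any drag. Assume that $K$ is bounded and non-increasing in each momentum, as it is for a constant or contact kernel. Define $I_{ij}=\sigma_d^{-1}\int K_{ij}\,d\lambda$. For a label $r$, let $G_r$ be the set of particles born no later than $r$ and with no larger momentum. Then, for every $r$,
\begin{align}
\frac1{Y_X}&\le\frac1{Y_0}+\iint I_{ij}\,d\mu_id\mu_j\;,\label{low}\\
Y_X&\le Y_0\,[1-\mu(G_r)]+\frac1{I_{rr}}\;.\label{up}
\end{align}

To see this, note that momentum trajectories do not cross. Hence $K_{ij}$ is non-increasing in both birth times and both birth momenta. By Eq.~(\ref{kin}), $e^{-D_i-D_j}$ is non-decreasing in the same four variables.

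Harris' inequality~\cite{Harris} states that a non-increasing and a non-decreasing function of independent variables have non-positive covariance. Our four variables are independent under $d\mu_id\mu_j$, so $\Ex{K_{ij}}\le\iint K_{ij}\,d\mu_id\mu_j$. Equation~(\ref{Z}) now gives Eq.~(\ref{low}).

Once $r$ is born, the yield of $G_r$ obeys $dY_G/d\lambda\le-K_{rr}Y_G^2/\sigma_d$, so its final value is at most $1/I_{rr}$. Adding all the other particles gives Eq.~(\ref{up}).

For the rest of this section we take the contact kernel, no drag, and a subdominant parent, so that $a=\sqrt t$. Then
\beq\label{Iii}
I_{ii}=\frac{\sigma_0}{\sigma_d}\,\frac{\arctan u}{u\sqrt\tau}
\le\frac{\pi\sigma_0}{2\sigma_d\,\gamma\sqrt\tau}\;,
\eeq
where $\gamma=\sqrt{1+u^2}$ is the Lorentz factor at birth. The kernel factorizes, so $I_{ij}\le\sqrt{I_{ii}I_{jj}}$.

Suppose that $X$ ends a chain of prompt isotropic decays. Let a particle of rapidity $y$ emit a daughter whose rapidity in the rest frame is $y'$. The daughter's Lorentz factor is uniform between $\cosh(y-y')$ and $\cosh(y+y')$, and the mean of $\gamma^{-1/2}$ is
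\beq
\frac2{\sqrt{\cosh(y+y')}+\sqrt{\cosh(y-y')}}\le\frac1{\sqrt{\cosh y}}\;,
\eeq
because $\sqrt{\cosh y}$ is convex. This mean therefore cannot increase along the chain. If every chain starts with a Lorentz factor of at least $\gamma_1$, Eq.~(\ref{low}) gives
\beq\label{cascade}
\frac1{Y_X}\le\frac1{Y_0}+2.36\,\frac{\sigma_0}{\gamma_1\sigma_d}\;,
\eeq
where we used $\frac\pi2\big(\int_0^\infty\tau^{-1/4}e^{-\tau}d\tau\big)^2<2.36$. No branching ratio or intermediate mass enters.

\subsection{Selection of the Fastest Particles}

For a two-body decay we can also bound the effect of slow particles annihilating first. Define
\beq\label{units}
x=\frac au\;,\qquad \epsilon=\frac{xE}{m_X}\;,\qquad N=\frac{Y\sigma_0}{u\sigma_d}\;.
\eeq
We measure $Z$ in the same units as $N$, and the injected yield is $A$. A particle born at time $\tau$ appears at $x=\sqrt\tau/u$ and has comoving energy $\epsilon=\sqrt{x^2+\tau}$. After its birth, Eq.~(\ref{kin}) reads
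\beq\label{kin2}
\frac{\partial D}{\partial x}=\frac\Phi\epsilon\;,\qquad \Phi=\int\frac{dN}\epsilon\;.
\eeq
For all positive $A$, $u$, $\ell$ and $\tau$, the final abundance satisfies
\beq\label{two}
\Big[\frac{e^\ell}A+\frac\pi2\sqrt{\frac3\ell}\,\Big]^{-1}
\le N_\infty\le Ae^{-\tau}+\frac{\sqrt\tau}{\arctan u}\;.
\eeq

The upper bound is Eq.~(\ref{up}). For the lower bound, consider the time $x_\ell$ at which $Z=Ae^{-\ell}$. If there is no such time, the bound is immediate. Since $D$ decreases with $\tau$, we have $Z\ge Ae^{-\tau-D(\tau)}$, that is,
\beq\label{Dlow}
D(\tau)\ge\ln(A/Z)-\tau\;.
\eeq
Integrating Eq.~(\ref{kin2}) and differentiating in $\tau$ gives $-\partial_\tau D\ge D/(2\epsilon^2)$. The normalized density $g=Ae^{-\tau-D}/Z$ therefore obeys
\beq
\partial_\tau g\ge g\Big(\frac D{2\epsilon^2}-1\Big)\;.
\eeq
The integral of the left side is $-g(0)\le0$, so $\Ex{D/\epsilon^2}\le2$. At $x_\ell$, Eq.~(\ref{Dlow}) gives $D\ge\ell-\epsilon^2$, and hence $\Ex{\epsilon^{-2}}\le3/\ell$.

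At a later time $x_\ell+v$, each $\epsilon^2$ has grown by at least $v^2$. The density $g$ has been multiplied by a non-decreasing function of $\tau$, which can only lower the mean of a decreasing function. Jensen's inequality for the concave increasing map $w\mapsto w/(1+v^2w)$, with $w=\epsilon^{-2}(x_\ell)$, then gives
\beq
\frac d{dx}\frac1Z=\frac{\Phi^2}{Z^2}\le\Ex{\epsilon^{-2}}\le\frac1{\ell/3+v^2}\;.
\eeq
Integration over $v$ completes the proof of Eq.~(\ref{two}).

Neither side can be improved by a constant factor. At fixed $u$, Eq.~(\ref{law}) shows that the upper bound is attained as $A\to\infty$. The lower bound is attained for $u\ge A\to\infty$, as we now check.

Put $\tau_*=\frac13\ln A$. Particles born after $t=2\ln A$ contribute at most $1/A$. Since $\int\Phi^2dx\le A$, up to that time $D(\tau_*)\le\sqrt{Ax/\tau_*}=o(1)$. Afterwards, a particle with $\tau=\rho^2\tau_*\le2\ln A$ and $\rho\ge1$ annihilates at least $1/\rho$ times as fast as one born at $\tau_*$. Applying Eq.~(\ref{Dlow}) at $\tau_*$, we find for the final density
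\beq
Ae^{-\tau-D}\le2N_\infty\,e^{-\tau_*(\rho^2+2/\rho-3)}\le2N_\infty\,e^{-\tau_*(\rho-1)^2}.
\eeq
For any fixed $\rho>1$, the particles born after $\rho^2\tau_*$ are thus negligible. The earlier ones contribute at most $\rho\sqrt{\tau_*}/\arctan u$, by the argument for Eq.~(\ref{up}). Together with Eq.~(\ref{two}) at $\ell=\ln A-\ln\ln A$, this proves the first line of Eq.~(\ref{summary}).

\subsection{Self-Scattering}

So far annihilation could only select among the momenta supplied by the decay. Elastic collisions create faster particles, so that selection can continue. Related heating is known for Sommerfeld-enhanced relics~\cite{Feng,Aarssen}, and collision-dependent decay exponents are known in ballistic annihilation~\cite{Coppex}.

We add $XX\to XX$ with a constant amplitude. A pair then scatters isotropically in its rest frame, $\eta\beta$ times as often as it annihilates, where $\beta$ is the speed of either particle in that frame. The gas is dilute, so statistics are classical. For fixed $\eta>0$, let $\delta\in(0,\frac12)$ and $\theta$ be defined by
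\beq\label{theta}
6\delta(1+\delta)=\eta(1-2\delta)\;,\qquad\theta=\frac\delta{1+2\delta}\;.
\eeq
We will show that, as $A\to\infty$ and uniformly in $u\ge A$,
\beq\label{power}
A^{\theta-o(1)}\le N_\infty\le A^{1/2+o(1)}\;.
\eeq
In this subsection, $F\lesssim F'$ means $F\le A^{o(1)}F'$.

Define the moments $M_k=\int\epsilon^kdN$, and put
\beq
U=M_1,\quad Q=M_2,\quad\bar\epsilon=\frac UN,\quad\chi=\frac{U\Phi}{N^2}\;.
\eeq
The Cauchy--Schwarz inequality gives $\chi\ge1$ and $Q\ge U\bar\epsilon$. Apart from the source,
\begin{align}
\frac{dN}{dx}&=-\Phi^2\;,\qquad\frac{dU}{dx}=-(N-x)\Phi\;,\label{NU}\\
\frac{dM_k}{dx}&\le-\Phi M_{k-1}+(kx+2^k\eta N)M_{k-2}\label{Mk}
\end{align}
for integers $k\ge2$. The last line is a Povzner-type estimate~\cite{Povzner}. It holds because a collision raises $\epsilon^k+\epsilon'^k$ by at most
\beq
(\epsilon+\epsilon')^k-\epsilon^k-\epsilon'^k\le2^k\epsilon\epsilon'(\epsilon^{k-2}+\epsilon'^{k-2})\;.
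\eeq

\emph{The decay period.} Let $x_0=\sqrt{3\ln A}/u$. Then $Ax_0\le\sqrt{3\ln A}$ and $\int_0^{x_0}\Phi\,dx\le\sqrt{Ax_0}$. A particle with $\epsilon\ge1$ collides at a rate of at most $(1+\eta)\Phi$. A fraction $A^{-o(1)}$ of those born at $1\le\tau\le2$ therefore reaches $x_0$ without any collision. Conversely, Eqs.~(\ref{NU}) and (\ref{Mk}) with the source included give $M_k\lesssim A$ by induction on $k$. Thus $M_k(x_0)=A^{1+o(1)}$ for each integer $k\ge0$.

Fix a small $\zeta>0$. We follow the gas from $x_0$ to the first time $x_1$ at which
\beq\label{stop}
N=1\qquad\text{or}\qquad x=\zeta\min(N,\bar\epsilon)\;.
\eeq
Let a dot denote $d/d\xi$, where $d\xi=\Phi\,dx$. On this interval,
\beq\label{mono}
\dot U\le-(1-\zeta)N\;,\qquad\dot{\bar\epsilon}=\chi-1+\frac xN\ge0\;.
\eeq
The remaining source adds $\lesssim A^{-2}$ to each moment. Since $N\ge1$, it lowers $\ln\bar\epsilon$ by at most $o(1)$, so $U,Q\gtrsim1$. It therefore changes $\ln N$, $\ln U$ and $\ln Q$ by $o(1)$ in total. This is absorbed in $\lesssim$, and we omit the source below.

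\emph{The high-energy tail.} Put $B=k+2^k\eta$. Using $x\le N$ and $N/\Phi\le\bar\epsilon$ in Eq.~(\ref{Mk}), we get
\beq
\dot M_k\le\int\epsilon^{k-2}(B\bar\epsilon-\epsilon)\,dN\le(B\bar\epsilon)^{k-1}N\;.
\eeq
By Eq.~(\ref{mono}), $\int N d\xi\lesssim A$ and $\bar\epsilon$ increases, so $M_k\lesssim A\bar\epsilon^{\,k-1}$. H\"older's inequality gives
\beq
\frac QU\le\Big(\frac{M_k}U\Big)^{1/(k-1)}\lesssim A^{1/(k-1)}\,\bar\epsilon\;.
\eeq
As $k$ is arbitrary,
\beq\label{tail}
Q\lesssim U\bar\epsilon\;.
\eeq
The energy thus cannot collect in a few exceptionally fast particles.

\emph{The heating rate.} Consider a pair with total comoving momentum $P$. Its energies after scattering are $\frac12(\epsilon+\epsilon'\pm\beta P\cos\vartheta_*)$, where $\vartheta_*$ is the emission angle in the pair's rest frame. The mean change of $\epsilon^2+\epsilon'^2$ is
\beq
\Delta=\tfrac16\beta^2P^2-\tfrac12(\epsilon-\epsilon')^2\;.
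\eeq
We average $\beta\Delta$ over the angle $\vartheta$ between the incoming momenta, taking $\epsilon\ge\epsilon'\ge x$. We have $P\le2\epsilon$, and the mean of $P^2$ is $\epsilon^2+\epsilon'^2-2x^2$. The comoving invariant mass squared obeys $\hat s\ge\epsilon\epsilon'(1-\cos\vartheta)$, so
\beq
1-\beta^3\le\frac{6x^2}{\hat s}\le\frac{3x}{\sqrt{\hat s}}\le3\sqrt{\frac{x}{\epsilon(1-\cos\vartheta)}}\;.
\eeq
The mean of $(1-\cos\vartheta)^{-1/2}$ is $\sqrt2$. Since $2\sqrt2+\frac13<4$,
\beq
\overline{\beta\Delta}\ge\epsilon\epsilon'-\frac{\epsilon^2+\epsilon'^2}3-4\sqrt x\,(\epsilon^{3/2}+\epsilon'^{3/2})\;.
\eeq
Integrate this against the collision rate $\frac\eta2\,dN\,dN'/(\epsilon\epsilon')$ and use $\sqrt x\,M_{1/2}\le\sqrt\zeta\,U$. Annihilation contributes $-U$ to $\dot Q$, and the expansion contributes a positive term. We obtain
\beq
\frac{\dot Q}U\ge-1-\frac\eta3+\frac\eta{2\chi}-4\eta\sqrt\zeta\;.
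\eeq
Equation~(\ref{NU}) also gives $d(U\bar\epsilon)/d\xi\ge(\chi-2)U$.

The unknown shape of the distribution enters these two inequalities only through $\chi$. To eliminate it, define
\beq
W=\frac{Q+b\,U\bar\epsilon}{1+b}\;,\qquad b=\frac\eta{2(1+\delta)^2}\;.
\eeq
The function $\eta/(2\chi)+b\chi$ is smallest at $\chi=1+\delta$. At that point Eq.~(\ref{theta}) says that $\eta/(2\chi)-\eta/3=\delta$. Hence, for every distribution,
\beq
\dot W\ge-(1-\delta+4\eta\sqrt\zeta)\,U\;.
\eeq
Now $U\le W/\bar\epsilon$ and $\dot U\le-(1-\zeta)U/\bar\epsilon$. It follows that $W/U^{1-\delta'}$ is non-decreasing, where
\beq
1-\delta'=\frac{1-\delta+4\eta\sqrt\zeta}{1-\zeta}\;.
\eeq
We choose $\zeta$ small enough that $\delta'>0$. Using Eq.~(\ref{tail}) and the values at $x_0$, we find $\bar\epsilon\,(N\bar\epsilon)^{\delta'}\gtrsim A^{\delta'}$. Therefore
\beq\label{max}
\max(N,\bar\epsilon)\gtrsim A^{\theta'}\;,\qquad\theta'=\frac{\delta'}{1+2\delta'}\;.
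\eeq

\emph{Freeze-out.} We must show that both $N$ and $\bar\epsilon$ are large at $x_1$. Let $x_*$ be the time at which $U=2U_1$, or $x_*=x_0$ if there is none. Subscripts denote values at these times.

Equation~(\ref{Mk}) with $k=2$ gives $\dot Q\le(2+4\eta)Q/\bar\epsilon$. Thus $Q$ grows by at most a constant factor while $U$ halves, and
\beq
\bar\epsilon_1\le Q_1/U_1\lesssim Q_*/U_*\lesssim\bar\epsilon_*\;.
\eeq
This implies $N_*\lesssim N_1$. If $x_*=x_0$, then $N_1\gtrsim A$. Otherwise, Eq.~(\ref{NU}) and $x_1\le N_1$ give
\beq
U_1\le\int_{x_*}^{x_1}N\Phi\,dx\le N_*\sqrt{x_1N_*}\lesssim N_1^2\;,
\eeq
so that $\bar\epsilon_1\lesssim N_1$. In both cases Eq.~(\ref{max}) yields $N_1\gtrsim A^{\theta'}$. In particular, the interval ends through the second condition in Eq.~(\ref{stop}).

If $N_1\le\bar\epsilon_1$, then $x_1=\zeta N_1$. Otherwise $x_1=\zeta\bar\epsilon_1\gg x_0$, and integrating $d(1/N)/dx\ge\bar\epsilon^{-2}$ gives $N_1\lesssim\bar\epsilon_1$. Either way, $x_1\gtrsim A^{\theta'}$. At later times $\Phi\le N/x$, so
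\beq
\frac1{N_\infty}\le\frac1{N_1}+\frac1{x_1}\lesssim A^{-\theta'}\;.
\eeq
Letting $\zeta\to0$ proves the lower bound in Eq.~(\ref{power}).

For the upper bound, note that $U\lesssim A$ as long as $N\ge x$, and that $dN/dx\le-N^4/U^2$. Hence $N\lesssim\sqrt A$ by the time $x=\sqrt A$.

In physical units the lower bound is
\beq
Y_X\gtrsim Y_0^{\theta}\Big(\frac{u\sigma_d}{\sigma_0}\Big)^{1-\theta}\;.
\eeq
At $A=u$ this exceeds the attractor of Eq.~(\ref{old}) by $u^{1+\theta}$. The exponent is $\theta\simeq\eta/6$ for weak scattering, $0.094$ at $\eta=1$ and $0.21$ at $\eta=10$.

As a check, a gas held in relativistic Maxwell--Boltzmann equilibrium has $\chi=3/2$, so $\bar\epsilon\propto N^{-1/3}$. It freezes out at $N\sim\bar\epsilon\sim A^{1/4}$, in agreement with the limit of our exponent as $\eta\to\infty$.

\subsection{Gravitino Decay}

For $\Gamma=c\,m_{3/2}^3/(2\pi M_p^2)$ and $g_*=10.75$,
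\beq
T_d=5.5\ {\rm MeV}\;c^{1/2}\Big(\frac{m_{3/2}}{100\,{\rm TeV}}\Big)^{3/2}.
\eeq
Suppose that each decay gives a lightest superpartner (LSP) with $p_0\simeq m_{3/2}/2$. The relic mass density is then $m_XY_X=N_\infty\,p_0\sigma_d/\sigma_0$. The observed value requires $\sigma_0=N_\infty\sigma_1$, where
\beq
\sigma_1=2.3\times10^{-20}\,{\rm cm^3s^{-1}}\Big(\frac{100\,{\rm TeV}}{c\,m_{3/2}}\Big)^{1/2}
\eeq
is independent of the LSP mass.

Let $R$ be the ratio of $Y_0$ to the observed yield. Without self-scattering, Eq.~(\ref{two}) becomes
\beq\label{need}
\frac2\pi\sqrt{\frac\ell3}\Big(1-\frac{e^\ell}R\Big)\le\frac{\sigma_0}{\sigma_1}\le\frac{\sqrt\tau}{(1-Re^{-\tau})\arctan u}
\eeq
for any $\ell>0$ and $\tau>\ln R$. The left inequality is needed merely to avoid overproduction. For $R\ge10^3$, the choice $\ell=4.6$ gives $\sigma_0\ge0.709\,\sigma_1$.

A contact interaction has $\sigma=\sigma_0m_X^2/(2kE)$ at center-of-mass momentum $k$. For identical scalars, $s$-wave unitarity requires $\sigma\le2\pi/k^2$ (cf.~\cite{GK}), which at high energy means $\sigma_0\le4\pi/m_X^2$. Under these assumptions, annihilation can remove the excess only if
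\beq\label{mass}
m_X\le95\ {\rm GeV}\,\Big(\frac{c\,m_{3/2}}{100\,{\rm TeV}}\Big)^{1/4}.
\eeq
The same argument applied to Eq.~(\ref{old}) would allow $680$~GeV at $c=1$ and $m_{3/2}=100$~TeV.

\section{A Concrete Model}

The preferred LSP in~\cite{DLS} is the right-handed sneutrino $\tilde N$ of a $U(1)_{B-L}$ extension of the MSSM, with
\beq
m_X=1.5\ {\rm TeV},\qquad m_{3/2}=200\ {\rm TeV},
\eeq
and $\sigma_0\simeq10^{-23}\,{\rm cm^3s^{-1}}$. For $c=1$ this gives $T_d=15.5$~MeV and $u=67$. For a modulus of mass $4\pi^2m_{3/2}$ with a $1\%$ branching ratio to gravitinos, the yield given in~\cite{DLS} is $Y_0=7.1\times10^{-9}$. The gravitino is then subdominant, as assumed above.

\subsection{Cooling by the Plasma}

The sneutrino scatters on leptons through $Z'$ exchange. With unit lepton charges, the strength is $G=g_{B-L}^2/m_{Z'}^2\le(7\,{\rm TeV})^{-2}$~\cite{LEP}. In the sneutrino frame, a massless lepton of energy $\omega\ll m_X$ has
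\beq
\frac{d\sigma}{d\Omega}=\frac{G^2\omega^2}{8\pi^2}(1+\cos\vartheta)\;.
\eeq
The transport cross-section is $G^2\omega^2/(3\pi)$. For a sneutrino of speed $v$ moving through $g_f$ fermionic states, the drag force is
\begin{align}
F&=\frac{g_fG^2}{12\pi^3}\int_0^\infty\!\omega^5d\omega\int_{-1}^1\frac{y\,dy}{e^{\gamma\omega(1-vy)/T}+1}\nonumber\\
&=\frac{31\pi^3}{756}\,g_fG^2T^6\gamma^4v\Big(1+\frac35v^2\Big)\;.
\end{align}

With $g_f=10$ and the largest allowed $G$, a particle born at time $\tau$ starts with $F/(Hp)=0.22/\tau^2$. This ratio falls as $a^{-7}$ while the particle is relativistic. The total fractional loss of comoving momentum is therefore about $0.03/\tau^2$. The sneutrinos, most of which are born at $\tau$ of order one, redshift almost freely.

\subsection{The Relic Density}

We use the contact kernel with the value of $\sigma_0$ above and first set $\eta=0$. Equation~(\ref{old}), with its numerical factors retained, gives $24$ times the observed density.

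For two-body decays, $A=15$. Equation~(\ref{two}) with $\ell=2$ and $\tau=4.6$ gives $0.41\le N_\infty\le1.53$, or about $670$ to $2500$ times the observed density. To obtain the right density, Eq.~(\ref{need}) with $R=2.4\times10^4$, $\ell=7.3$ and $\tau=13.4$ requires
\beq
\sigma_0=(1.5\text{--}4.0)\times10^{-20}\,{\rm cm^3s^{-1}}\;.
\eeq

In the actual spectrum most gravitinos decay first to heavier superpartners. If these are lighter than $10$~TeV, then $\gamma_1\ge10$. Equation~(\ref{cascade}) gives $Y_X\ge2.9\times10^{-11}$, about $100$ times the observed value, for every prompt isotropic cascade.

The $D$-term that produces the annihilation vertex also produces self-scattering. Write its quartic terms as $\frac12h_1|\tilde N|^2\phi^2+\frac14h_2|\tilde N|^4$, where $\phi$ is the light $B-L$ Higgs. Averaging over $\tilde N\tilde N$ and $\tilde N\tilde N^*$ pairs gives $\eta=3h_2^2/h_1^2$. The charges of~\cite{DLS}, $3/2$ for the Higgs fields and $1/2$ for $\tilde N$, imply $|h_1|\le\frac32h_2$. These vertices alone give
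\beq
\eta\ge\tfrac43\;,\qquad\theta\ge0.109\;.
\eeq
Self-scattering of the kind studied in \S II\,D is thus built into the model.

\section{Discussion}

We have replaced the attractor formula for non-thermal dark matter by results derived from the kinetic equation. Without self-scattering, Eq.~(\ref{law}) holds for a general positive cross-section and drag force, and contains the usual formula as its strong-drag limit. Equations~(\ref{low}), (\ref{up}), (\ref{cascade}) and (\ref{two}) hold at finite abundance. With self-scattering, Eq.~(\ref{power}) shows that a highly boosted, decoupled relic retains a power of the abundance injected. Annihilation heats the gas, and the heating delays further annihilation.

Equation~(\ref{power}) is asymptotic and is proved for $u\ge A$. It does not determine the exact exponent, and it gives no numerical correction at $A=15$. For $A\gg u$, most annihilation occurs while the parent is still decaying. We expect the power-law growth to stop near $A\sim u$, but we have not proved this.

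The relic densities in \S III are for the contact kernel without self-scattering. They omit Higgs poles, light Higgs exchange and emission, and the change in $g_*$ at electron--positron annihilation, so they are not a calculation with the full $B-L$ amplitude. They do show that the cooling assumed in Eq.~(\ref{old}) must be checked before a large cross-section at rest is taken to solve the gravitino problem.

\end{document}
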